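\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\res}{res}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\mob}{\operatorname{\text{m\"ob}}}
\newcommand{\db}{\bar\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[Bound states of $N$ black holes]{Superconformal symmetry and the
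bound states of $N$ black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The near-horizon moduli space of $N$ extremal black holes in five dimensions
is a singular HKT cone with $D(2,1;0)$-symmetry. The supersymmetric bound
states of its quantum mechanics were known for $N\le3$. We determine them for
every $N$: the partition function is $(N-1)!$ times the $(N-1)$st power of
that for two black holes. We also prove that the supercharge has a unique
closed extension and that the conformal Hamiltonian has discrete spectrum.
For identical black holes the states are described by a free Lie algebra.
They are too few to give the Bekenstein--Hawking entropy, contrary to a
proposal of Michelson \& Strominger.
\end{abstract}

\subjclass[2020]{Primary 53C26; Secondary 32W05, 58J20, 81Q60, 83C57}
\keywords{HKT, superconformal quantum mechanics, black hole, bound state,
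$L^2$-cohomology, configuration space}

\maketitle

\section{Introduction}

Slowly moving extremal black holes in five dimensions are described by a
supersymmetric sigma model whose target is hyperK\"ahler with torsion (HKT)
\cite{GPS,MS-holes,GP-special}. Michelson \& Strominger \cite{MS-holes}
showed that when $N$ such black holes are very close together, the target
becomes a cone $M_N$ of dimension $4N-4$ and the model acquires a
superconformal $D(2,1;0)$-symmetry. They proposed to quantise it with the
conformal Hamiltonian $L_0$, argued that $L_0$ should have discrete spectrum,
and suggested that its states account for the entropy of a single black hole
carrying the total charge. The geometry of $D(2,1;\alpha)$-symmetry was
developed in \cite{MS-geometry} and by Poon \& Swann \cite{PS}, who reduced
it to quaternionic K\"ahler geometry with torsion for $\alpha\ne0,-1$. The
black holes lie at one of the two excluded values.

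The basic problem is to find the supersymmetric bound states. Britto-Pacumio,
Strominger \& Volovich \cite{BSV} expressed it in terms of a weighted
$L^2$ Dolbeault cohomology of $M_N$. Britto-Pacumio, Maloney, Stern \&
Strominger \cite{BMSS} showed that this cohomology is concentrated in the
middle degree, and computed it for $N=2$ and $N=3$. To our knowledge no
further case has been settled. The metric is incomplete, with a boundary
stratum for each way of separating the black holes into distant clusters.
Recent work on indices of singular models of this type uses localisation and
regularisation of the target, and shows that in general the answer may depend
on the domain chosen for the supercharge \cite{RSV,RRS,D21-index}.

In this paper we solve the problem for all $N$. In \S\ref{sec:metric} we
write the metric as a sum of squares of rational one-forms, and see how it
changes when one black hole is removed. After recalling the quantum mechanics
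in \S\ref{sec:qm}, we construct in \S\ref{sec:homotopy} a homotopy operator
in the variable of the removed black hole, with bounds that are uniform in the
positions of the others. This estimate is the main step. It implies,
\S\ref{sec:spectrum}, that the supercharge has only one closed extension and
that $L_0$ has discrete spectrum. In \S\ref{sec:states} we use it to identify
the bound states, through their periods, with
\[
  H^{3N-3}(M_N,\CC)\otimes
  \bigl(\text{polynomials on $\CC^{2N-2}$}\bigr)^*.
\]
Their partition function, with respect to the two angular momenta, is
therefore
\begin{equation}\label{eq:Z}
  \mathcal Z_N(y,t)=\Tr\, y^{2J_L}t^{2J_R}
  =(N-1)!\left(\frac{t}{(1-ty)(1-ty^{-1})}\right)^{N-1},
\end{equation}
whatever the charges may be. In \S\ref{sec:entropy} we treat identical black
holes and compare with the area law. For total charge $Q$, and angular
momentum bounded by a power of $Q$, the logarithm of the number of bound
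states is $O(Q\log Q)$, whereas the horizon area is of order $Q^{3/2}$.

Without growth conditions, the Dolbeault cohomology of configuration spaces
and its relation to the Lie operad have been studied in \cite{Yang,FGY}. What
has to be decided here is which classes are normalisable, and whether the
singularities create new ones. For $N=2,3$, equation \eqref{eq:Z} reproduces
\cite[(1.3)]{BMSS}.

\section{The Potential and the Metric}\label{sec:metric}

Put $n=N-1$. Let $M_N$ be the space of $N$ distinct labelled points
$x_1,\dots,x_N\in\HH$ modulo common translations, and write
$x_{AB}=x_A-x_B$. This is an open subset of $\HH^N/\HH\cong\HH^n$, with
complex structures $I,J,K$ given by left multiplication by $i,j,k$. For a
function $f$ set
\[
  (\Hess f)(v)=(\partial_v^2+\partial_{iv}^2+\partial_{jv}^2+\partial_{kv}^2)f.
\]
This quadratic form is hyper-Hermitian. Where it is positive definite, it is
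an HKT metric with potential proportional to $f$ \cite{MS-geometry}.

For charges $Q_A>0$ the near-horizon metric is $g=\Hess\mu$, where $\mu$ is
the finite part of $-\int(\sum_AQ_A\abs{x-x_A}^{-2})^3dx$. By
\cite[\S4]{MS-holes},
\begin{gather*}
  \mu=-6\pi^2\sum_{A\ne B}Q_A^2Q_B\frac{\log\abs{x_{AB}}}{\abs{x_{AB}}^2}
  -6\sum_{A<B<C}Q_AQ_BQ_C\,\Phi(x_A,x_B,x_C),\\
  \Phi(x_1,x_2,x_3)=\int_{\HH}
  \frac{dx}{\abs{x-x_1}^2\abs{x-x_2}^2\abs{x-x_3}^2}.
\end{gather*}
We have normalised $g$ as in \cite{BSV}. The function $\Phi$ is a one-loop
triangle integral \cite{GP-three}, but $\Hess\Phi$ is rational.

\begin{proposition}
The near-horizon metric is
\begin{equation}\label{eq:g}
  g=\sum_{A<B}c_{AB}\frac{\abs{dx_{AB}}^2}{\abs{x_{AB}}^4}
  +\sum_{A<B<C}c_{ABC}
  \frac{\abs{dx_{AB}\,x_{AB}^{-1}-dx_{AC}\,x_{AC}^{-1}}^2}{\abs{x_{BC}}^2},
\end{equation}
where $c_{AB}=12\pi^2Q_AQ_B(Q_A+Q_B)$ and $c_{ABC}=24\pi^2Q_AQ_BQ_C$.
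\end{proposition}

\begin{proof}
For a function of $x_{AB}$ alone, $\Hess f=(\Delta f)\abs{dx_{AB}}^2$. Since
$\Delta(\abs x^{-2}\log\abs x)=-2\abs x^{-4}$, this gives the first sum.

The function $\Phi$ on $M_3\subset\HH^2$ is homogeneous of degree $-2$ and is
invariant under unit quaternions. Differentiating Euler's relation gives
$D^2\Phi(x,v)=-3\,d\Phi(v)$. Differentiating $d\Phi(ix)=0$ in the direction
$iv$ gives $D^2\Phi(ix,iv)=d\Phi(v)$, and similarly for $j$ and $k$. So
$\HH x$ lies in the kernel of $\Hess\Phi$, as noted in
\cite[(4.9)]{MS-holes}. The $\HH$-linear form
$\lambda=dx_{12}\,x_{12}^{-1}-dx_{13}\,x_{13}^{-1}$ has kernel exactly
$\HH x$, and hence $\Hess\Phi$ is a function times $\abs\lambda^2$. On the
unit vector that moves $x_1$ alone,
\[
  \Hess\Phi=\Delta_1\Phi=-\frac{4\pi^2}{\abs{x_{12}}^2\abs{x_{13}}^2},
  \qquad
  \abs\lambda^2=\frac{\abs{x_{23}}^2}{\abs{x_{12}}^2\abs{x_{13}}^2}.
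\]
Thus $\Hess\Phi=-4\pi^2\abs\lambda^2/\abs{x_{23}}^2$.
\end{proof}

From now on $g$ may be any metric of the form \eqref{eq:g} with constants
$c_{AB}>0$ and $c_{ABC}\ge0$. If $E$ is the Euler vector field of $\HH^n$,
then $X=-E$ satisfies $\mathcal L_Xg=2g$ and
\[
  g(X,\cdot)=d\kappa,\qquad
  \kappa=\tfrac12g(X,X)=\tfrac12\sum_{A<B}c_{AB}\abs{x_{AB}}^{-2}.
\]
In the language of \cite{PS}, $X$ is a special homothety of type $(2,2)$. The
sets $\{\kappa<\varepsilon\}$ and the sets
\[
  U_N(R)=\{\,\abs{x_{AB}}>R\text{ for all }A\ne B\,\}
\]
are cofinal systems of neighbourhoods of the vertex of the cone.

We write $a\lesssim b$ for an inequality up to a constant factor, and
$a\asymp b$ if also $b\lesssim a$. Put
\[
  g_N=\sum_{A<B}\abs{x_{AB}}^{-4}\abs{dx_{AB}}^2,\qquad
  r=\min_{A<N}\abs{x_{NA}}.
\]

\begin{lemma}\label{lem:metric}
We have $g\asymp g_N$ on $M_N$. At points where $\abs{x_{NA}}=r$,
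\[
  g_N\asymp g_{N-1}+r^{-4}\abs{dx_{NA}}^2 .
\]
\end{lemma}

\begin{proof}
Each three-body term in \eqref{eq:g} is symmetric in $A,B,C$, because $\Phi$
is. We may therefore take $BC$ to be the longest side of the triangle, and the
term is then at most $2c_{ABC}\,g_N$. For the second statement, let $B<N$.
Then $\abs{x_{NB}}\ge r$, $\abs{x_{NB}}\ge\frac12\abs{x_{AB}}$ and
$dx_{NB}=dx_{NA}+dx_{AB}$. So the term of $g_N$ belonging to $NB$ is
controlled by those belonging to $NA$ and $AB$.
\end{proof}

\section{The Quantum Mechanics}\label{sec:qm}

We recall the formulation of \cite{BSV,BMSS}. Write $x_A=z_A^1+z_A^2j$. This
makes $(M_N,I)$ an open subset of $\CC^{2n}$; let $\Theta$ be a constant
holomorphic volume form. States are spinors, that is, $(0,q)$-forms with values
in the square root of the canonical bundle. Trivialising this by
$\Theta^{1/2}$, they are $(0,q)$-forms $\psi$ with finite norm
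\begin{equation}\label{eq:norm}
  \norm\psi^2=\int\abs\psi_g^2\,d\nu,\qquad d\nu=(\det g)^{1/4}dx,
\end{equation}
where $dx$ is Lebesgue measure. For any other metric below, $L^2$ refers to
the norm \eqref{eq:norm} formed with that metric. Equivalent metrics give
equivalent norms.

Put $S=\db\kappa\wedge\cdot\,$. Its adjoint is $-\iota$, where $\iota$ is
contraction with $E^{0,1}$, and $SS^*+S^*S=\kappa$. The superconformal charge
and the conformal Hamiltonian are
\[
  G=\db+S=e^{-\kappa}\,\db\, e^{\kappa},\qquad
  L_0=\tfrac12(\db\db^*+\db^*\db+\kappa).
\]
Say that $\psi$ has \emph{weight} $k$ if pull-back by $z\mapsto e^{i\theta}z$
multiplies it by $e^{ik\theta}$. On forms of degree $q$ and weight $k$ the
R-charge is $J_R=-\frac12(k+q)$. Right multiplication by unit quaternions
defines a group $SU(2)_L$ which preserves all of this structure; let $J_L$ be
its spin operator.

The dilations $\delta_s(x)=sx$ satisfy $\delta_s^*g=s^{-2}g$ and
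$\delta_s^*d\nu=d\nu$. Together with Cartan's formula this gives, in degree
$q$ and weight $k$,
\begin{equation}\label{eq:scaling}
  \norm{\delta_s^*\psi}=s^{-q}\norm\psi,\qquad
  \db\iota+\iota\db=\tfrac12(\mathcal L_E-k).
\end{equation}

\begin{definition}
A \emph{bound state} is a form $\psi\in L^2$ with $G\psi=0=G^t\psi$ in the
sense of distributions, where $G^t$ is the formal adjoint. We denote the space
of bound states by $\mathcal B_N$.
\end{definition}

No boundary condition is imposed. In \cite{BMSS} one uses $(p,0)$-forms and
the operator $\partial-\partial\kappa\wedge\cdot\,$. The Hodge star of
\eqref{eq:norm} exchanges $\db+S$ with the formal adjoint of $\db-S$, up to
sign. So its composition with complex conjugation identifies $\mathcal B_N$
with the space of chiral primaries defined there.

\section{Removing a Black Hole}\label{sec:homotopy}

Our arguments use induction on $N$, and for this we need extra Euclidean
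variables $\zeta\in\CC^m$. A product with $\CC^m$ always carries the product
metric. We write $\mathcal D$ for the $(0,*)$-forms $\alpha$ with
$\alpha\in L^2$ and $\db\alpha\in L^2$, the derivative being taken in the
sense of distributions. A \emph{cut-off} is a bounded, locally Lipschitz
function whose differential is bounded in the metric at hand. We fix a smooth
$\chi\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$.

Let $N\ge2$. Using $w=x_{N1}$ as the last coordinate, $M_N$ is the complement
of $\{r=0\}$ in $M_{N-1}\times\CC^2$. On this larger space define
\[
  \rho=2+r,\qquad \hat g=g_{N-1}+\rho^{-4}\abs{dx_{NA}}^2,
\]
where $A$ is the least index with $\abs{x_{NA}}=r$. This measurable metric has
the following properties, with constants depending on $R,T>0$:
\begin{gather}
  \hat g\asymp g_N\quad\text{on }\{r\ge R\},\label{eq:far}\\
  \hat g\asymp g_{N-1}+\abs{dx_{NB}}^2\quad\text{on }\{\abs{x_{NB}}\le T\},
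  \label{eq:near}\\
  \abs{d\rho}_{\hat g}\le\rho^2\quad\text{almost everywhere}.\label{eq:drho}
\end{gather}
The first is Lemma~\ref{lem:metric}. The second holds because
$\abs{x_{AB}}\le2T$ on the set in question, so that
$\abs{dx_{AB}}^2\le16T^4g_{N-1}$. The third follows from $d\rho=d\abs{x_{NA}}$.
In particular
\[
  \eta_R=1-\chi(2r/R)\quad\text{and}\quad\chi(\abs{x_{NB}}/T)
\]
are cut-offs for $\hat g$. Filling in the punctures in this way was used for
three black holes in \cite[\S5.3]{BMSS}.

We regard $M_{N-1}\times\CC^m$ as the base and $\CC^2$ as the fibre. Let
$\iota_a$ be contraction with $\partial/\partial\bar w^a$. Let
$\Gamma=-\pi^{-2}\abs w^{-2}$, the fundamental solution of
$\sum_a\partial^2/\partial w^a\partial\bar w^a$. Define the Bochner--Martinelli
operator
\[
  P\alpha=\sum_{a=1}^2\frac{\partial\Gamma}{\partial w^a}*\iota_a\alpha,
\]
where the coefficients in a constant coframe are convolved along each fibre.

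\begin{proposition}\label{prop:P}
Let $V\subset M_{N-1}\times\CC^m$ be open, and give $V\times\CC^2$ the metric
$\hat g$. Then
\begin{equation}\label{eq:P}
  \Bigl\lVert\frac{\rho}{\log\rho}\,P\alpha\Bigr\rVert\lesssim\norm\alpha
  \qquad\text{for all }\alpha\in L^2.
\end{equation}
For $\alpha\in\mathcal D$ we have $\db P\alpha+P\db\alpha=\alpha$, and so
$P\alpha\in\mathcal D$.
\end{proposition}

\begin{proof}
We prove \eqref{eq:P} on each fibre, with a constant independent of the base
point. The measure of $\hat g$ is $\rho^{-4}dw$ times that of the base.
Accordingly, for an exterior form $\beta$ with constant coefficients, put
$[\beta]_w=\rho^{-2}\abs\beta_{\hat g}$, where $\rho$ and $\hat g$ are
evaluated at $w$.

Let $w,w'$ be points of the fibre, with nearest indices $A,B$ and with values
$\rho,\rho'$ of $\rho$. Put $\theta_A^a=d\bar z^a_{NA}$ and write
\[
  \alpha(w)=\alpha_0+\theta_A^1\wedge\alpha_1+\theta_A^2\wedge\alpha_2
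  +\theta_A^1\wedge\theta_A^2\wedge\alpha_{12},
\]
where $\alpha_0,\alpha_1,\alpha_2,\alpha_{12}$ involve only differentials of
the base. Then
\[
  [\alpha(w)]_w\asymp\rho^{-2}\abs{\alpha_0}+\abs{\alpha_1}+\abs{\alpha_2}
  +\rho^2\abs{\alpha_{12}}.
\]
We have $\iota_1\alpha(w)=\alpha_1+(\theta_B^2+d\bar z^2_{BA})\wedge\alpha_{12}$,
and $d\bar z^2_{BA}$ has length $\lesssim\abs{x_{AB}}^2$ in the metric
$g_{N-1}$. The same holds for $\iota_2$, so
\[
  [\iota_a\alpha(w)]_{w'}\lesssim
  \bigl(\rho'^{-2}+\rho^{-2}+\abs{x_{AB}}^2\rho^{-2}\rho'^{-2}\bigr)
  [\alpha(w)]_w .
\]
Now $\abs{x_{AB}}\le\rho+\rho'+\abs{w-w'}$ and
$\abs{d\Gamma}\lesssim\abs w^{-3}$. It therefore suffices to show that the
kernel
\[
  \mathsf k(w',w)=\frac{\rho'}{\log\rho'}
  \left(\frac{\rho^{-2}+\rho'^{-2}}{\abs{w-w'}^3}
  +\frac{\rho^{-2}\rho'^{-2}}{\abs{w-w'}}\right)
\]
defines a uniformly bounded operator on $L^2(\CC^2,dw)$.

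For $i\ge1$ let $Y_i=\{2^i\le\rho<2^{i+1}\}$. This set lies in a union of
$N-1$ balls of radius $2^{i+1}$, so its volume is $\lesssim2^{4i}$. Let
$w'\in Y_i$, $w\in Y_j$ and $l=\max(i,j)$. We split $\mathsf k$ into two parts.

Where $\abs{w-w'}<2^{l-1}$ we have $\abs{i-j}\le1$, since
$\abs{\rho-\rho'}\le\abs{w-w'}$. There
$\mathsf k\lesssim2^{-i}\abs{w-w'}^{-3}$, and the integral of this over
$\abs{w-w'}<2^i$ is independent of $i$. By Young's inequality this part is
bounded.

Where $\abs{w-w'}\ge2^{l-1}$ we have $\rho,\rho'\le4\abs{w-w'}$, and so
$\mathsf k\lesssim i^{-1}2^{-i-2j-l}$. The Hilbert--Schmidt norm of this part on
$Y_i\times Y_j$ is thus at most a constant times
\[
  a_{ij}=
  \begin{cases}
    1/i,& j\le i,\\
    2^{i-j}/i,& j>i.
  \end{cases}
\]
The matrix $(a_{ij})$ is bounded on $\ell^2$, by Hardy's inequality for
$j\le i$ and by Young's inequality for $j>i$. This proves \eqref{eq:P}. In
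particular $P$ is bounded on $L^2$.

For the homotopy formula, note that
$\db\iota_a+\iota_a\db=\partial/\partial\bar w^a$. Thus $\db P+P\db=1$ on
currents whose support is bounded in $w$. With $\chi_T=\chi(\abs w/T)$ we get
\[
  \chi_T\alpha=\db P(\chi_T\alpha)+P(\chi_T\db\alpha)+P(\db\chi_T\wedge\alpha).
\]
Let $T\to\infty$. The first three terms converge as currents, because $P$ is
bounded. Over a compact subset of the base, and for large $\abs w$, the
coefficients of $\alpha(w)$ in a constant coframe are
$\lesssim\abs w^2[\alpha(w)]_w$. On a compact set the last term is therefore
bounded pointwise by a constant times
\[
  T^{-4}\int_{T\le\abs w\le2T}\abs w^2[\alpha(w)]_w\,dw
  \lesssim\Bigl(\int_{\abs w\ge T}[\alpha(w)]_w^2\,dw\Bigr)^{1/2},
\]
which tends to zero in $L^2_{\mathrm{loc}}$.
\end{proof}

\section{The Spectrum}\label{sec:spectrum}

The factor $\rho/\log\rho$ in \eqref{eq:P} is just enough to let us cut off
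near the singularities. On $\mathcal D$ consider the graph norm and a weak
seminorm,
\begin{gather*}
  \norm\alpha_+=\norm\alpha+\norm{\db\alpha},\\
  \norm\alpha_-=\inf\{\,\norm\beta+\norm\gamma:
  \alpha=\db\beta+\gamma,\ \beta\in\mathcal D\,\}.
\end{gather*}
Multiplication by a cut-off is bounded for both.

\begin{lemma}\label{lem:local}
Give $M_N\times\CC^m$ the metric $g_N$. Let
$\Sigma=\overline{U_N(R)}\times\mathbb B$, where $R>0$ and
$\mathbb B\subset\CC^m$ is a closed ball.
\begin{enumerate}
\item[(a)] Each $\alpha\in\mathcal D$ supported in $\Sigma$ is a limit, for
  $\norm\cdot_+$, of compactly supported elements of $\mathcal D$.
\item[(b)] For each $\varepsilon>0$ there are a compact set $\Sigma'$ and a
  constant $c$ with the following property. For every $\alpha\in\mathcal D$
  supported in $\Sigma$ there is an $\alpha'\in\mathcal D$ supported in
  $\Sigma'$ with
  \[
    \norm{\alpha'}_+\le c\norm\alpha_+,\qquad
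    \norm{\alpha-\alpha'}_-\le\varepsilon\norm\alpha_+ .
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $N$, for all $m$ at once. For $N=1$ the set $\Sigma$ is
compact. For $N\ge2$, extend $\alpha$ by zero to
$M_{N-1}\times\CC^2\times\CC^m$ and use the metric $\hat g$, as we may by
\eqref{eq:far}. Put $u_l=\chi(\log\log\rho-l)$. By \eqref{eq:drho} we have
$\abs{du_l}\lesssim\rho/\log\rho$, uniformly in $l$. On $\mathcal D$ define
\[
  F_l\alpha=\db(u_lP\alpha)+u_lP\db\alpha=u_l\alpha+\db u_l\wedge P\alpha .
\]
The first expression shows that $F_l$ commutes with $\db$. The second, together
with \eqref{eq:P}, shows that $F_l$ is uniformly bounded on $L^2$ and, by
dominated convergence, that it tends strongly to the identity. Hence
$\norm{F_l\alpha-\alpha}_+\to0$. Moreover
\[
  \alpha-F_l\alpha=\db\bigl((1-u_l)P\alpha\bigr)+(1-u_l)P\db\alpha,
\]
and the operator norm of $(1-u_l)P$ tends to zero by \eqref{eq:P}. So
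$\norm{\alpha-F_l\alpha}_-\le\varepsilon_l\norm\alpha_+$, with
$\varepsilon_l\to0$ independent of $\alpha$.

As $\eta_R\alpha=\alpha$, the forms $\eta_RF_l\alpha$ approximate $\alpha$ in
the same two senses, now on $M_N\times\CC^m$ with the metric $g_N$. It is thus
enough to approximate $\eta_RF_l\alpha$ for fixed $l$. This form is supported
over $\overline{U_{N-1}(R)}\times\mathbb B$, in a set $\{R/2\le r\le T\}$ where
$T$ depends only on $l$.

Put $\chi_A=\chi(\abs{x_{NA}}/T)$. The cut-offs
$\chi_A\prod_{B<A}(1-\chi_B)$, for $A<N$, have sum $1$ on $\{r\le T\}$. They
split $\eta_RF_l\alpha$ into $N-1$ pieces. Taking $x_{NA}$ as the fibre
coordinate, the $A$th piece is a form on $M_{N-1}\times\CC^{m+2}$, and by
\eqref{eq:near} the inductive hypothesis applies to it. Multiply the resulting
approximations by $\eta_{R/2}\,\chi(\abs{x_{NA}}/2T)$. This cut-off equals $1$
on the support of the piece. On its own support, $g_N$ and
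$g_{N-1}+\abs{dx_{NA}}^2$ are equivalent by \eqref{eq:far} and \eqref{eq:near}.
The products have compact support in $M_N\times\CC^m$, and their sum over $A$
gives the approximations required in (a) and (b).
\end{proof}

\begin{theorem}\label{thm:spectrum}
Let $N\ge2$.
\begin{enumerate}
\item For each of $\db$ and $G$, the smooth compactly supported forms are dense
  in the maximal domain. Thus each has exactly one closed extension whose
  adjoint extends the formal adjoint.
\item The self-adjoint operator $L_0$ defined by the closed quadratic form
  \[
    \mathfrak l(\psi)=\tfrac12\bigl(\norm{\db\psi}^2+\norm{\db^*\psi}^2
    +\norm{\kappa^{1/2}\psi}^2\bigr)
  \]
  has compact resolvent.
\item We have $L_0\ge\abs{J_R}$. On each weight space
  $GG^*+G^*G=2(L_0-J_R)$, and so $\mathcal B_N=\ker(L_0-J_R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\abs{d\kappa}^2=2\kappa$, the differential of $\chi(\kappa/T)$ is
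$O(T^{-1/2})$. So in each of the graph norms occurring in the statement, a form
$\psi$ in the domain is the limit of $\chi(\kappa/T)\psi$ as $T\to\infty$.

(1) We may thus assume that $\kappa\le T$ on the support of $\psi$. Apply
Lemma~\ref{lem:local}(a) with $m=0$, multiply the approximations by
$\chi(\kappa/T)$, and mollify. As $S$ is bounded wherever $\kappa$ is, this
gives convergence in the graph norms of both $\db$ and $G$.

(2) Let $\psi_i$ be bounded in the form domain and tend weakly to zero. By
interior elliptic estimates and Rellich's theorem, $\psi_i\to0$ in
$L^2_{\mathrm{loc}}$. Fix $T\ge1$ and $\varepsilon>0$. Put
$\alpha_i=\chi(\kappa/T)\psi_i$ and take $\alpha_i'$ from
Lemma~\ref{lem:local}(b). Then
\[
  \norm{\psi_i}^2=\langle\psi_i,\psi_i-\alpha_i\rangle
  +\langle\psi_i,\alpha_i-\alpha_i'\rangle+\langle\psi_i,\alpha_i'\rangle .
\]
The first term is $O(1/T)$, because $\norm{\kappa^{1/2}\psi_i}$ is bounded. The
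second is $O(\varepsilon)$, because
\[
  \abs{\langle\psi,\db\beta+\gamma\rangle}
  \le\norm{\db^*\psi}\,\norm\beta+\norm\psi\,\norm\gamma .
\]
The third tends to zero, since the $\alpha_i'$ are bounded and supported in one
compact set. Hence $\norm{\psi_i}\to0$.

(3) Let $\psi$ lie in the domains of $\db$ and $\db^*$, have degree $q$ and
weight $k$, and have $\kappa$ bounded on its support. We claim that
\begin{equation}\label{eq:algebra}
  \norm{(\db\pm S)\psi}^2+\norm{(\db^*\pm S^*)\psi}^2
  =2\,\mathfrak l(\psi)\pm(k+q)\norm\psi^2 .
\end{equation}
Dilations preserve both domains and act strongly continuously on them. After
averaging over dilations near the identity, we may therefore assume that
$s\mapsto\delta_s^*\psi$ is differentiable in $L^2$. Then \eqref{eq:scaling}
gives $\iota\psi\in\mathcal D$ and
$\re\langle\mathcal L_E\psi,\psi\rangle=-q\norm\psi^2$. The cross terms on the
left of \eqref{eq:algebra} are
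\[
  \mp2\re\langle(\db\iota+\iota\db)\psi,\psi\rangle=\pm(k+q)\norm\psi^2,
\]
which proves the claim. By (1), the adjoints $\db^*$ and $G^*$ have their
maximal domains. Using the cut-offs $\chi(\kappa/T)$, we conclude that on each
weight space the form domain of $L_0$ is the intersection of the domains of $G$
and $G^*$, and that \eqref{eq:algebra} holds there. The statements in (3)
follow.
\end{proof}

\section{The Bound States}\label{sec:states}

Let $\mathcal P_p$ denote the homogeneous holomorphic polynomials of degree $p$
on $\CC^{2n}$. If $\psi$ is a bound state of degree $n$ and $f\in\mathcal P_p$,
then $fe^\kappa\psi\wedge\Theta$ is a closed $3n$-form on $M_N$.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $n=N-1$. Every bound state has degree $n$, and the eigenvalues
of $2J_R=2L_0$ on $\mathcal B_N$ are the integers $n+p$ with $p\ge0$. The period
map
\[
  \psi\longmapsto\bigl(f\mapsto[fe^\kappa\psi\wedge\Theta]\bigr)
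\]
is an isomorphism from the eigenspace $2J_R=n+p$ onto
\[
  \Hom\bigl(\mathcal P_p,H^{3n}(M_N,\CC)\bigr).
\]
This space has dimension $n!\,\binom{p+2n-1}{p}$.
\end{theorem}

We first reduce the Theorem to a computation near the vertex, and then carry
out that computation by induction.

Under $\psi\mapsto\alpha=e^\kappa\psi$, the domain of $G$ becomes the complex
$\mathcal A$ of forms $\alpha$ with $e^{-\kappa}\alpha$ and
$e^{-\kappa}\db\alpha$ in $L^2$, and $G$ becomes $\db$. A subscript $k$ will
denote the part of weight $k$. By Theorem~\ref{thm:spectrum}, the Laplacian of
$\mathcal A_k$ has discrete spectrum. Hodge theory for Hilbert complexes
\cite{BL} then shows that $\psi\mapsto[e^\kappa\psi]$ is an isomorphism
\begin{equation}\label{eq:hodge}
  (\mathcal B_N)_k\cong H^*(\mathcal A_k).
\end{equation}

Define a complex of germs $\mathcal C_{N,m}$ as follows. An element is
represented by a form in $\mathcal D$ on some $U_N(R)\times\CC^m$, for the
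metric $g_N$, which vanishes for $\zeta$ outside a bounded set. Two forms are
identified if they agree on $U_N(R')\times\CC^m$ for some $R'$. Weights are
defined by letting the circle act as scalars on $\CC^{2n}\times\CC^m$.

The next Lemma is a version of the reduction in \cite[\S5.2]{BMSS}. We prove it
with a radial homotopy of the kind used by Cheeger \cite{Cheeger}.

\begin{lemma}\label{lem:radial}
The restriction map $\mathcal A_k\to(\mathcal C_{N,0})_k$ induces an
isomorphism on cohomology.
\end{lemma}

\begin{proof}
Multiplying by $\chi(\kappa/\varepsilon)$ shows that the map is surjective. Its
kernel consists of the forms which vanish on $\{\kappa<\varepsilon\}$ for some
$\varepsilon>0$. For such an $\alpha$, of degree $q$, put
\[
  h\alpha=-2\int_1^\infty s^{-k}\delta_s^*(\iota\alpha)\,\frac{ds}s .
\]
The integrand vanishes on $\{\kappa<s^2\varepsilon\}$. So the integral is
locally over a bounded interval, and $h\alpha$ vanishes on
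$\{\kappa<\varepsilon\}$. By \eqref{eq:scaling},
\[
  s\frac d{ds}\bigl(s^{-k}\delta_s^*\alpha\bigr)
  =2s^{-k}\delta_s^*(\db\iota+\iota\db)\alpha,
\]
and hence $\alpha=\db h\alpha+h\db\alpha$. Since
$\kappa=\delta_s^*(s^2\kappa)$ and
$\abs{\iota\alpha}\le\kappa^{1/2}\abs\alpha$, we also get
\[
  \norm{e^{-\kappa}\delta_s^*\iota\alpha}
  \le s^{1-q}\sup_{\tau\ge\varepsilon}\bigl(\tau^{1/2}e^{-(s^2-1)\tau}\bigr)
  \norm{e^{-\kappa}\alpha}.
\]
The supremum is $O((s-1)^{-1/2})$ as $s\to1$, and it decays exponentially as
$s\to\infty$. Therefore $e^{-\kappa}h\alpha\in L^2$, and likewise for
$h\db\alpha$. Thus $h$ is a contracting homotopy of the kernel.
\end{proof}

We now extend the period map. When $m>0$, let $\Theta$ and $\mathcal P_p$ refer
to $\CC^{2n+m}$. If $\alpha\in\mathcal C_{N,m}$ is closed and of degree $n+m$,
then integrating $f\alpha\wedge\Theta$ over $\CC^m$ gives a closed current of
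degree $3n$ on $U_N(R)$. Scaling shows that the inclusion $U_N(R)\subset M_N$
is a homotopy equivalence. We obtain a class
\[
  \Pi(\alpha)(f)\in H^{3n}(M_N,\CC),
\]
which depends only on $f$ and on the cohomology class of $\alpha$.

\begin{proposition}\label{prop:germs}
Let $N\ge1$ and $2n+m>0$, and put $p=-k-2n-m$. Then
$H^q((\mathcal C_{N,m})_k)=0$ unless $q=n+m$ and $p\ge0$. In the remaining case
$\Pi$ is an isomorphism onto $\Hom(\mathcal P_p,H^{3n}(M_N,\CC))$. Moreover,
$\dim H^{3n}(M_N,\CC)=n!$.
\end{proposition}

\begin{proof}
For $N=1$, the complex $\mathcal C_{1,m}$ consists of the compactly supported
sections of the $L^2_{\mathrm{loc}}$ Dolbeault resolution of $\mathcal O$ on
$\CC^m$. This resolution is fine, so the cohomology is
$H^q_c(\CC^m,\mathcal O)$. By Serre duality \cite{Serre} it vanishes for
$q\ne m$, and for $q=m$ the pairing $\int f\alpha\wedge\Theta$ identifies it
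with the topological dual of the space of entire functions. The part of weight
$k$ is $\mathcal P_p^*$, as required.

Let $N\ge2$. Define $\hat{\mathcal C}$ in the same way as $\mathcal C_{N,m}$,
but using the sets $U_{N-1}(R)\times\CC^2\times\CC^m$ and the metric $\hat g$.
By \eqref{eq:far} there is a restriction map
$\hat{\mathcal C}\to\mathcal C_{N,m}$. It is surjective, since a form on
$U_N(R)\times\CC^m$ may be multiplied by $\eta_{4R}$ and extended by zero.

An element of the kernel has a representative supported in $\{r\le R\}$, for
some $R$. Over $U_{N-1}(3R)$ this set is the disjoint union of the $N-1$ tubes
$\{\abs{x_{NA}}\le R\}$. Take $x_{NA}$ as the fibre coordinate on the $A$th
tube. By \eqref{eq:near} we then have an exact sequence of complexes
\begin{equation}\label{eq:exact}
  0\longrightarrow\bigoplus_{A<N}\mathcal C_{N-1,m+2}\longrightarrow
  \hat{\mathcal C}\longrightarrow\mathcal C_{N,m}\longrightarrow0 .
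\end{equation}
Averaging over the circle shows that it is exact in each weight. The operator
$P$ acts fibre by fibre and preserves weights, so by Proposition~\ref{prop:P} it
is a contracting homotopy of $\hat{\mathcal C}_k$. The connecting map
\begin{equation}\label{eq:connect}
  H^q\bigl((\mathcal C_{N,m})_k\bigr)\longrightarrow
  \bigoplus_{A<N}H^{q+1}\bigl((\mathcal C_{N-1,m+2})_k\bigr)
\end{equation}
is therefore an isomorphism. It sends $\alpha$ to the components $\gamma_A$ of
$\db(\eta_{4R}\alpha)$ on the separate tubes. As $2n+m$ is the same on both
sides, the vanishing statement follows by induction.

The topological counterpart of \eqref{eq:exact} is the Gysin sequence of the
submanifold $\{r=0\}\subset M_{N-1}\times\CC^2$, namely
\[
  H^j(M_{N-1})\to H^j(M_N)\xrightarrow{\res}
  \bigoplus_{A<N}H^{j-3}(M_{N-1})\to H^{j+1}(M_{N-1}).
\]
By induction it shows that $H^j(M_N)=0$ for $j>3n$, that $\res$ is an
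isomorphism for $j=3n$, and hence that $\dim H^{3n}(M_N)=n!$. To compute $\res$
on a closed current on $U_N(R)$, one multiplies by $\eta_{4R}$, applies $d$, and
integrates along the fibres of each tube. The change of fibre coordinate from
$x_{N1}$ to $x_{NA}$ is linear and preserves $\Theta$, and
\[
  d(f\eta_{4R}\alpha\wedge\Theta)=f\,\db(\eta_{4R}\alpha)\wedge\Theta .
\]
So the $A$th component of $\res\Pi(\alpha)(f)$ is $\pm\Pi(\gamma_A)(f)$, with a
sign independent of $\alpha$ and $f$. The maps $\res$ and \eqref{eq:connect} are
isomorphisms, and by induction so is $\Pi$ for $\mathcal C_{N-1,m+2}$. Hence
$\Pi$ is an isomorphism for $\mathcal C_{N,m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine \eqref{eq:hodge}, Lemma~\ref{lem:radial} and the case $m=0$ of
Proposition~\ref{prop:germs}. The bound states have $q=n$ and $k=-2n-p$ with
$p\ge0$, so $2J_R=-(k+q)=n+p$. The composite isomorphism is the period map.
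\end{proof}

\begin{example}
For $N=2$ write $x_{12}=z^1+z^2j$. The bound states with $2J_R=1+p$ are
\[
  e^{-\kappa}\,\frac{\overline{f(z)}\,(\bar z^1d\bar z^2-\bar z^2d\bar z^1)}
  {\abs z^{4+2p}},\qquad f\in\mathcal P_p .
\]
These correspond to the states found in \cite[\S4]{BMSS}. For general $N$, the
$n!$ summands produced by iterating \eqref{eq:connect} are indexed by the ways of
attaching each black hole $B\ge2$ to an earlier one $A<B$.
\end{example}

\section{Indices, Statistics and Entropy}\label{sec:entropy}

The period map is equivariant for $SU(2)_L$. This group acts trivially on
$H^{3n}(M_N)$, and $\CC^{2n}$ is the sum of $n$ doublets. Put
\[
  s(y,t)=\frac1{(1-ty)(1-ty^{-1})}.
\]
Theorem~\ref{thm:main} now gives \eqref{eq:Z}. As in \cite{BMSS}, the
superconformal index is the value of this rational function at $t=-1$.

\begin{corollary}
For all $N\ge2$ and all positive charges, the partition function is
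$\mathcal Z_N=n!\,\bigl(t\,s(y,t)\bigr)^n$ and the superconformal index is
\[
  \mathcal I_N(y)=\frac{(-1)^{N-1}(N-1)!}{(y^{1/2}+y^{-1/2})^{2N-2}} .
\]
\end{corollary}

Now suppose that the charges are equal. The symmetric group $S_N$ then acts
freely on $M_N$, preserving $g$ and $\Theta$. Depending on the statistics, the
bound states of identical black holes are the invariant part $\mathcal B_N^+$ or
the anti-invariant part $\mathcal B_N^-$ of $\mathcal B_N$. This question was
raised in \cite{BSV} and left aside in \cite{BMSS}. Let $W$ be the graded dual
of $\CC[z^1,z^2]$; its character is $s(y,t)$.

\begin{corollary}
The partition functions of $\mathcal B_N^\pm$ are
\[
  \mathcal Z_N^\pm=\frac{t^{N-1}}{N\,s(y,t)}\sum_{d\mid N}(\mp1)^{N-N/d}
  \mob(d)\,s(y^d,t^d)^{N/d},
\]
where $\mob$ is the M\"obius function. Up to a shift of $2J_R$ by $N-1$, the
graded $SU(2)_L$-module $\mathcal B_N^-\otimes W$ is the part of degree $N$ of
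the free Lie algebra on $W$.
\end{corollary}

\begin{proof}
By Cohen \cite{Cohen}, $H^{3n}(M_N,\CC)\cong\Lie_N\otimes\operatorname{sgn}$ as
an $S_N$-module. Here $\Lie_N$ is the multilinear part of the free Lie algebra
on $N$ generators. Its Frobenius characteristic is
$\frac1N\sum_{d\mid N}\mob(d)\,p_d^{N/d}$, where the $p_d$ are the power sums
\cite[Chapter~8]{Reutenauer}. Restoring the centre of mass gives
$(\bigoplus_p\mathcal P_p^*)\otimes W\cong W^{\otimes N}$. The period map is
$S_N$-equivariant, so as graded modules, apart from the shift,
\[
  \mathcal B_N\otimes W\cong
  \Lie_N\otimes\operatorname{sgn}\otimes W^{\otimes N}.
\]
The anti-invariant part is $(\Lie_N\otimes W^{\otimes N})^{S_N}$, which is the
part of degree $N$ of the free Lie algebra on $W$. Substituting $s(y^d,t^d)$ for
$p_d$ gives $\mathcal Z_N^-$. For $\mathcal Z_N^+$ one inserts the sign
$(-1)^{N-N/d}$ of a product of $N/d$ disjoint $d$-cycles.
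\end{proof}

Finally we turn to the entropy. Already for $N=2$ there are infinitely many
bound states, so we count those with bounded angular momentum. By
Theorem~\ref{thm:main}, the $SU(2)_L$-spin of a bound state is at most
$J_R-n/2$. A bound on $J_R$ therefore controls both spins and the energy $L_0$.

\begin{corollary}\label{cor:entropy}
Let $Q$ and $\ell$ be positive integers. Sum over all $N\ge2$ and all ordered
decompositions $Q=Q_1+\dots+Q_N$ into positive integers. The total number of
bound states with $2J_R\le\ell$ is
\[
  \sum_{n\ge1}\binom{Q-1}{n}\,n!\,\binom{\ell+n}{2n}\le(\ell+1)^{2Q}.
\]
\end{corollary}

\begin{proof}
There are $\binom{Q-1}n$ decompositions with $n+1$ parts. Summing the dimensions
in Theorem~\ref{thm:main} over $p\le\ell-n$ gives $n!\,\binom{\ell+n}{2n}$. This
is zero for $n>\ell$. For $n\le\ell$ it is at most
\[
  \prod_{i=0}^{n-1}(\ell+1+i)(\ell-i)\le(\ell^2+\ell)^n .
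\]
The sum is thus at most $(1+\ell+\ell^2)^{Q-1}$.
\end{proof}

The Bekenstein--Hawking entropy of an extremal black hole of charge $Q$ is a
positive multiple of $Q^{3/2}$, and a regular supersymmetric horizon can carry
angular momentum only of order $Q^{3/2}$ \cite{BMPV}. In this range, and indeed
whenever $\ell$ is bounded by a power of $Q$, Corollary~\ref{cor:entropy} gives
an entropy of $O(Q\log Q)$. Imposing statistics only lowers the count. To reach
the area law one would have to allow $\ell$ to be exponentially large in
$Q^{1/2}$. Thus the supersymmetric states of the near-horizon quantum mechanics
do not capture the black hole entropy in the way suggested in
\cite[\S5]{MS-holes}.

\begin{remark}
This conclusion concerns the model of \cite{MS-holes}, in which the constituents
have no internal degeneracy, and it concerns supersymmetric states only. As in
the definition of chiral primaries in \cite{BSV}, we have used the supercharges
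belonging to one complex structure. We make no claim about the domains of the
others.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMPV} J.~C. Breckenridge, R.~C. Myers, A.~W. Peet and C.~Vafa,
\emph{D-branes and spinning black holes}, Phys. Lett. B \textbf{391} (1997),
93--98.

\bibitem{BMSS} R.~Britto-Pacumio, A.~Maloney, M.~Stern and A.~Strominger,
\emph{Spinning bound states of two and three black holes},
arXiv:hep-th/0106099.

\bibitem{BSV} R.~Britto-Pacumio, A.~Strominger and A.~Volovich,
\emph{Two-black-hole bound states}, JHEP \textbf{03} (2001), 050,
arXiv:hep-th/0004017.

\bibitem{BL} J.~Br\"uning and M.~Lesch, \emph{Hilbert complexes}, J. Funct.
Anal. \textbf{108} (1992), 88--132.

\bibitem{Cheeger} J.~Cheeger, \emph{On the Hodge theory of Riemannian
pseudomanifolds}, Proc. Sympos. Pure Math. \textbf{36}, Amer. Math. Soc., 1980,
91--146.

\bibitem{Cohen} F.~R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces,
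$n\ge0$}, in The homology of iterated loop spaces, Lecture Notes in Math.
\textbf{533}, Springer, 1976, 207--351.

\bibitem{FGY} L.~O. Felder, Z.~Gui and C.~A.~S. Young, \emph{Higher chiral
algebras in a polysimplicial model}, arXiv:2506.09728.

\bibitem{GPS} G.~W. Gibbons, G.~Papadopoulos and K.~S. Stelle, \emph{HKT and OKT
geometries on soliton black hole moduli spaces}, Nucl. Phys. B \textbf{508}
(1997), 623--658.

\bibitem{GP-special} J.~Gutowski and G.~Papadopoulos, \emph{The dynamics of very
special black holes}, arXiv:hep-th/9910022.

\bibitem{GP-three} J.~Gutowski and G.~Papadopoulos, \emph{Three body
interactions, angular momentum and black hole moduli spaces},
arXiv:hep-th/0107252.

\bibitem{MS-geometry} J.~Michelson and A.~Strominger, \emph{The geometry of
(super) conformal quantum mechanics}, Comm. Math. Phys. \textbf{213} (2000),
1--17.

\bibitem{MS-holes} J.~Michelson and A.~Strominger, \emph{Superconformal
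multi-black hole quantum mechanics}, JHEP \textbf{09} (1999), 005,
arXiv:hep-th/9908044.

\bibitem{PS} Y.~S. Poon and A.~Swann, \emph{Superconformal symmetry and
hyperK\"ahler manifolds with torsion}, Comm. Math. Phys. \textbf{241} (2003),
177--189.

\bibitem{RRS} J.~Raeymaekers, P.~Rossi and C.~\c{S}anl\i, \emph{Index and
localization for type B superconformal mechanics on singular spaces},
arXiv:2412.04390.

\bibitem{RSV} J.~Raeymaekers, C.~\c{S}anl\i\ and D.~Van den Bleeken,
\emph{Superconformal indices and localization in $N=2B$ quantum mechanics},
arXiv:2403.07665.

\bibitem{Reutenauer} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University
Press, 1993.

\bibitem{Serre} J.-P. Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment. Math.
Helv. \textbf{29} (1955), 9--26.

\bibitem{Yang} P.~Yang, \emph{On the Dolbeault cohomology of configuration
spaces}, arXiv:2509.04756.

\bibitem{D21-index} \emph{Superconformal index in $D(2,1;\alpha)$-invariant
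quantum mechanics}, preprint, arXiv:2612.11904.

\end{thebibliography}
\end{document}
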